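\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Small unions of rotated skeletons and of scaled Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Cs\"ornyei, H\'era and Keleti found the minimal Hausdorff dimension of a set that contains a scaled copy of the $k$-skeleton of a polytope centered at each point of some $d$-dimensional set. We extend their theorem by showing that, for copies of any $\sigma$-compact set under any closed linear group, the minimal dimension is the supremum of the minimal dimensions for the pieces of the set. This settles the problem for rotated copies for every $d$, provided that no $k$-face has the center in its affine hull, and answers a question of theirs.

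We also treat scaled copies of the symmetric Cantor set of ratio $\lambda$, centered at every point of the line. For all $\lambda$ outside a set of dimension zero the union has positive Lebesgue measure, and the associated maximal operator is bounded on $L^p$ for large $p$. For $\lambda=1/4,1/5,\dots$ and almost every translate of the Cantor set, the union can have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ that contains a sphere around every point has positive Lebesgue measure. This is due to Stein \cite{St} for $n\ge3$, and to Bourgain \cite{Bo} and Marstrand \cite{Mar} for $n=2$. Polytopes behave very differently. After the work of Keleti, Nagy and Shmerkin \cite{KNS} and Thornton \cite{Th} on cubes, Chang, Cs\"ornyei, H\'era and Keleti \cite[Theorem 2.1]{CCHK} determined the least Hausdorff dimension of a set that contains a scaled copy of the $k$-skeleton of a polytope centered at each point of some $d$-dimensional set. It is $\max(k,d-1)$, unless the affine hull of a $k$-face passes through the center, in which case it is $\max(k,d)$.

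For rotated copies of fixed size, they obtained the answer when $d=n$, and when the set being copied lies in a single $k$-plane. Already two points present a difficulty. They asked \cite[Remark 4.2]{CCHK} whether a planar set of dimension less than $1$ can contain two points at distance $1$ from each point of a $1$-dimensional set.

We show that different faces never obstruct one another. For every closed group of linear maps, the minimal dimension for a countable union of compact sets is the supremum of the minimal dimensions for the individual sets (Theorem~\ref{t:main}). No flatness is assumed. The theorem of \cite{CCHK} quoted above is the case of scalings, and the case of rotations answers their question: such a set exists, and it can have dimension $0$. As in \cite{CCHK} we use Baire category. However, it was observed there that for a fixed set of centers a typical arrangement of rotated copies need not be optimal. We therefore let the centers vary too, and work in a space of measures.

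\medskip
A second problem raised in \cite{CCHK} concerns Cantor sets. If $A\subset\R$ contains a scaled copy of a given Cantor set centered at every point, must $A$ have dimension $1$, or even positive measure? M\'ath\'e constructed Cantor sets for which both answers are negative (see \cite{Ke2}). For self-similar sets, partial results on the dimension were found by Hochman \cite{Ho} and \L aba \cite{La}. The full statement $\dim A=1$ now follows by applying the projection theorem of Cohen, Shmerkin, Wang and Zakharov \cite[Theorem 1.1]{CSWZ} to the set of pairs (center, scale).

Much less is known about measure. \L aba and Pramanik \cite{LP} and Shmerkin and Suomala \cite{SS} proved $L^p$ maximal theorems, and hence $|A|>0$, for random Cantor sets of dimension greater than $2/3$ and $1/2$, respectively. For certain self-similar measures \L aba \cite{La} proved a maximal estimate with a small loss of derivatives. She records the $L^p$ problem for self-similar measures, which goes back to Aversa and Preiss, as open. We show that both answers occur among the simplest self-similar sets.

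\medskip
We now give the precise statements. We write $\dim$ for Hausdorff dimension and $|\cdot|$ for Lebesgue outer measure. If $G$ is a group of linear maps, a \emph{$G$-copy of $S$ centered at $x$} is a set $x+g(S)$ with $g\in G$. The groups $\{r\,\mathrm{Id}:r>0\}$ and $SO(n)$ give \emph{scaled} and \emph{rotated} copies. For polytopes the picture is as follows. Parts (1) and (2), and the case $d=n$ of (3), are from \cite{CCHK}.

\begin{cor}\label{c:poly}
Let $n\ge2$, $0\le k<n$ and $d\in[0,n]$. Let $S$ be the $k$-skeleton of a polytope in $\R^n$, and suppose that $0$ is not in the affine hull of any $k$-face. The least dimension of a set that contains, centered at each point of some nonempty $d$-dimensional set,
\begin{enumerate}
\item a scaled copy of $S$ is $\max(k,d-1)$;
\item a scaled and rotated copy of $S$ is $k$;
\item a rotated copy of $S$ is $\max(k,\,d-n+k+1)$.
\end{enumerate}
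In each case the minimum is attained with both sets compact.
\end{cor}

For $0<\lambda<1/2$, let $\mu_\lambda$ be the law of $\sum_{j\ge1}\pm\lambda^j$ with independent fair signs, and let $C_\lambda$ be its support. Thus $C_{1/3}$ is the middle-third Cantor set, placed symmetrically about $0$. For a probability measure $\mu$ on $\R$, put
$$M_\mu f(x)=\sup_{r>0}\int|f(x+rs)|\,d\mu(s).$$

\begin{cor}\label{c:cantor}
Let $S=c+C_\lambda$ and $\mu=\delta_c*\mu_\lambda$.
\begin{enumerate}
\item For all $\lambda\in(0,1/2)$ outside a set of dimension zero, and all $c\in\R$, the operator $M_\mu$ is bounded on $L^p(\R)$ for some $p<\infty$. Moreover, there is $d_0<1$ such that every set containing a scaled copy of $S$ centered at each point of a set of dimension greater than $d_0$ has positive measure.
\item If $\lambda=1/q$ for an integer $q\ge4$, then for almost every $c$ there is a closed set of measure zero that contains a scaled copy of $S$ centered at every point of $\R$.
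\item If $\lambda=1/3$, then for almost every $c$ the operator $M_\mu$ is unbounded on $L^p(\R)$ for every $p<\infty$.
\end{enumerate}
\end{cor}

We do not decide the measure question for the particular example named in \cite{CCHK}, which is $\lambda=1/3$, $c=0$; see Remark~\ref{r:open}.

\section{Copies under a linear group}

Fix a closed subgroup $G$ of $GL(n,\R)$. Let $\Gamma$ be the group of affine maps $y\mapsto x+g(y)$ with $x\in\R^n$ and $g\in G$. It is locally compact and second countable, and we fix a metric inducing its topology. Put $\pi(h)=h(0)$, so that $h(S)$ is a $G$-copy of $S$ centered at $\pi(h)$. For $K\subset\Gamma$ we write $K(S)=\bigcup_{h\in K}h(S)$.

For a nonempty $S\subset\R^n$ and $d\in[0,n]$, let $\phi_G(S,d)$ be the infimum of $\dim A$ over all $A\subset\R^n$ that contain a $G$-copy of $S$ centered at each point of some nonempty set of dimension at least $d$. No measurability is assumed.

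\begin{theorem}\label{t:main}
Let $S=\bigcup_{i=1}^\infty S_i$, where the $S_i\subset\R^n$ are nonempty and compact, and let $d\in[0,n]$. Then
$$\phi_G(S,d)=\sup_i\phi_G(S_i,d).$$
Moreover, there is a nonempty compact $K\subset\Gamma$ with $\dim\pi(K)=d$ and $\dim K(S)=\phi_G(S,d)$.
\end{theorem}

The set of centers $\pi(K)$ is compact, and $K(S)$ is compact whenever $S$ is. We give two applications before turning to the proof.

Let $G$ be the group of scalings. Let $V=v+V_0$ be a $k$-dimensional affine subspace, with $V_0$ linear and $v\perp V_0$, and put $m=\dim\Span V$. Choose a nonempty $E\subset(\Span V)^\perp$ of dimension $\max(0,d-m)$. Then $E+V$ contains $x+rV$ whenever $r>0$ and $x\in E+V_0+(1-r)v$. These centers form a set of dimension $\dim E+m\ge d$, so
$$\phi_G(V,d)\le k+\max(0,d-m).$$
Here $m=k+1$ if $0\notin V$, and $m=k$ otherwise. Thus Theorem~\ref{t:main} gives the constructions of \cite[Theorem 2.1]{CCHK}. The matching lower bound is the elementary projection estimate \cite[(2.1)]{CCHK}.

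For countable sets, such as the vertex set of a polytope, we get a formula valid for every group.

\begin{cor}
If $S$ is nonempty and countable, and $m$ is the least dimension of an orbit $Gs$ with $s\in S$, then $\phi_G(S,d)=\max(0,d-m)$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} we may assume that $S=\{s\}$. The centers of the copies of $S$ in $A$ form the set $A-Gs$. The orbit $Gs$ is an immersed $m$-dimensional manifold, so $\dim(A-Gs)\le\dim A+m$. Equality holds when $A$ lies in a linear complement of the tangent space of $Gs$ at $s$, and such an $A$ can have any dimension in $[0,n-m]$.
\end{proof}

The proof of Theorem~\ref{t:main} rests on a variant, inside the group $\Gamma$, of Falconer's theorem on sets with large intersection \cite{Fa}. Spreading one good configuration by countably many transformations is also the idea behind the minimality principle of \cite{BFK}, where the index set of the copies is fixed.

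For a measure $\tau$ on $\R^n$, put
$$\|\tau\|_t=\sup_{x\in\R^n,\ \rho>0}\rho^{-t}\tau(B(x,\rho)),$$
where the balls are open. This functional is convex, translation invariant and weakly lower semicontinuous. Let $0<t<n$. We call a $G_\delta$ set $Z\subset\Gamma$ \emph{$t$-rich} if there are $t'>t$ and a compactly supported probability measure $\sigma$ on $\Gamma$ such that $\|\pi\sigma\|_{t'}<\infty$ and the set
$$D=\{h\in\Gamma: h\cdot\spt\sigma\subset Z\}$$
is dense in $\Gamma$.

\begin{lemma}\label{l:rich}
If $Z_1,Z_2,\dots$ are $t$-rich, then every nonempty open $U\subset\Gamma$ contains a compact set $K\subset\bigcap_jZ_j$ with $\dim\pi(K)\ge t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\alpha=\sup_i\phi_G(S_i,d)$. Clearly $\dim S\le\alpha\le\phi_G(S,d)$. It is therefore enough to find a nonempty compact $K$ with $\dim\pi(K)=d$ and $\dim K(S)\le\alpha$. For $d=0$ take $K=\{\mathrm{id}\}$. Suppose that $d>0$, and let $\Gamma_0\subset\Gamma$ be countable and dense.

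Every set lies in a $G_\delta$ set of the same dimension. So for $i,m\ge1$ there is a $G_\delta$ set $A_{i,m}$ with $\dim A_{i,m}<\alpha+1/m$ such that
$$Y_{i,m}=\{h\in\Gamma:h(S_i)\subset A_{i,m}\}$$
satisfies $\dim\pi(Y_{i,m})\ge d$. Let $A'_{i,m}\supset\Gamma_0(A_{i,m})$ be a $G_\delta$ set of the same dimension as $A_{i,m}$, and put
$$Z_{i,m}=\{h\in\Gamma:h(S_i)\subset A'_{i,m}\}.$$
Since $S_i$ is compact, $Y_{i,m}$ and $Z_{i,m}$ are $G_\delta$ sets. Also $\Gamma_0\cdot Y_{i,m}\subset Z_{i,m}$.

Let $0<t<t'<d$. The set $\pi(Y_{i,m})$ is analytic, so by Frostman's lemma \cite[Appendix B]{BP} it carries a probability measure $\tau$ with $\|\tau\|_{t'}<\infty$. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, the map $\pi\colon Y_{i,m}\to\pi(Y_{i,m})$ has a universally measurable right inverse. Push $\tau$ forward by this inverse, restrict to a compact subset of $Y_{i,m}$ of positive measure, and normalize. The resulting measure $\sigma$ shows that $Z_{i,m}$ is $t$-rich.

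Let $0<t_j\uparrow d$. By Lemma~\ref{l:rich} there are compact sets $K_j\subset\bigcap_{i,m}Z_{i,m}$, within distance $1/j$ of the identity, with $\dim\pi(K_j)\ge t_j$. Then $K=\{\mathrm{id}\}\cup\bigcup_jK_j$ is compact and $\dim\pi(K)\ge d$. Also
$$K(S)\subset S\cup\bigcup_i\bigcap_mA'_{i,m},$$
so $\dim K(S)\le\alpha$. If $\dim\pi(K)>d$, then $\pi(K)$ has a compact subset $C$ of dimension $d$ (see \cite[Chapter 8]{Mat}), and we replace $K$ by $K\cap\pi^{-1}(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rich}]
Choose a nonempty open set $U'$ whose closure is a compact subset of $U$. Let $\cM_0$ be the set of probability measures $\nu$ with compact support in $U'$ and $\|\pi\nu\|_t<a$. We fix $a$ so large that $\cM_0\ne\emptyset$. This is possible because a small random translate of an element of $U'$ can have a center with bounded density. Let $\cM$ be the weak closure of $\cM_0$ among the probability measures on $\overline{U'}$. It is compact and metrizable, and $\|\pi\nu\|_t\le a$ for all $\nu\in\cM$.

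If $W\subset\Gamma$ is open, then $\nu(W)>1-1/m$ is an open condition on $\nu$. Hence each set $\{\nu\in\cM:\nu(Z_j)=1\}$ is $G_\delta$. We show below that it is dense. Then Baire's theorem gives $\nu\in\cM$ with $\nu(\bigcap_jZ_j)=1$. By the mass distribution principle, any compact $K\subset\overline{U'}\cap\bigcap_jZ_j$ with $\nu(K)>0$ is as required.

So fix $\nu\in\cM_0$ and a $t$-rich set $Z$, with $\sigma$, $t'$ and $D$ as in the definition. We may take $\spt\sigma$ inside any prescribed neighborhood of the identity. Indeed, we can restrict $\sigma$ to a small neighborhood of some $h_0\in\spt\sigma$, normalize, and multiply on the left by $h_0^{-1}$. The new set $D$ contains the old one multiplied on the right by $h_0$.

Let $h$, $w$ and $u$ be independent, where $h$ has law $\nu$, $u$ has law $\sigma$, and $w\in\R^n$ has a continuous density $\psi$ supported in a small ball about $0$. We modify $h$ in three steps.

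First let $h_1(y)=w+h(y)$. By convexity, the law of $h_1(0)$ has $\|\cdot\|_t<a$.

Next consider $h_1u$. Its center has the density $y\mapsto\E\,\psi(y-h(u(0)))$. As $\spt\sigma$ shrinks to the identity, this density converges uniformly to that of $h_1(0)$, and the supports stay bounded. Since $t<n$, we can therefore fix $\sigma$, with support as small as we like, so that the law of $h_1u(0)$ has $\|\cdot\|_t=a_1<a$.

Finally, the inverses of the maps in $\overline{U'}$ are uniformly Lipschitz, and $t'>t$. So there is $\rho_0>0$ such that
\begin{equation}\label{e:small}
\mathbb{P}\bigl(h'u(0)\in B(x,\rho)\bigr)\le\tfrac a2\rho^t\qquad(h'\in\overline{U'},\ x\in\R^n,\ \rho\le\rho_0).
\end{equation}
Choose $\eta>0$ with $a_1(1+\eta/\rho_0)^t<a$. Let $h_2$ be a Borel function of $h_1$ that takes finitely many values, all in $D\cap U'$. We take it uniformly so close to $h_1$ that $|h_2u(0)-h_1u(0)|<\eta$. Let $\nu'$ be the law of $h_2u$.

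By the definition of $D$, we have $\nu'(Z)=1$. For $\rho\le\rho_0$, conditioning on $h_2$ and using \eqref{e:small} gives $\pi\nu'(B(x,\rho))\le a\rho^t/2$. For $\rho>\rho_0$,
$$\pi\nu'(B(x,\rho))\le a_1(\rho+\eta)^t\le a_1(1+\eta/\rho_0)^t\rho^t.$$
Thus $\|\pi\nu'\|_t<a$. If all three modifications are small, then $h_2u$ is uniformly close to $h$. Hence $\nu'$ has compact support in $U'$, belongs to $\cM_0$, and is as close to $\nu$ as we wish.
\end{proof}

\section{Rotated copies}

In this section $n\ge2$ and $G=SO(n)$. We use the following lower bound of H\'era, Keleti and M\'ath\'e \cite{HKM}, in the form given in \cite[Fact 4.1]{CCHK}.

\begin{fact}\label{f:hkm}
Let $0\le k<n$. Suppose that $\dim S=k$, and that $S$ is covered by countably many $k$-dimensional affine subspaces, none of which contains $0$. If $A$ contains a rotated copy of $S$ centered at each point of a nonempty set $C$, then $\dim A\ge\max(k,\,\dim C-n+k+1)$.
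\end{fact}

This bound turns out to be sharp for every such $S$ and every value of $\dim C$.

\begin{theorem}\label{t:rot}
Let $S\neq\emptyset$ be as in Fact~\ref{f:hkm} and let $d\in[0,n]$. There are a nonempty compact set $C$ of dimension $d$ and a set $A$ of dimension $\max(k,\,d-n+k+1)$ such that $A$ contains a rotated copy of $S$ centered at each point of $C$. If $S$ is compact, then $A$ can be chosen compact.
\end{theorem}

\begin{proof}
We first recall the example for a single plane from \cite[Remark 4.2]{CCHK}. Let $V$ be a $k$-plane at distance $\rho>0$ from $0$. Its rotated copies centered at $x$ are exactly the $k$-planes at distance $\rho$ from $x$. Put $e=\max(0,d-n+1)$, and let $E$ be a nonempty $e$-dimensional subset of a line in $\R^{n-k}$. Let $\Sigma$ be the sphere of radius $\rho$ about the origin of $\R^{n-k}$.

The set $\R^k\times E$ has dimension $k+e$, and it contains a rotated copy of $V$ centered at each point of $\R^k\times(E+\Sigma)$. The line containing $E$ is transversal to $\Sigma$ near a pole, so this set of centers has dimension $n-1+e\ge d$. Hence $\phi_G(V,d)\le k+e$, and the same bound holds for every nonempty subset of $V$.

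Now apply Theorem~\ref{t:main} to the union of the planes that cover $S$, written as a countable union of compact subsets of these planes. We get a compact $K$ with $\dim\pi(K)=d$ and $\dim K(S)\le k+e$. Take $C=\pi(K)$ and $A=K(S)$. Fact~\ref{f:hkm} shows that $\dim A=k+e$.
\end{proof}

This completes the proof of Corollary~\ref{c:poly}. Taking $n=2$, $k=0$ and $d=1$, we get compact planar sets $A$ and $C$, with $\dim A=0$ and $\dim C=1$, such that every unit circle centered in $C$ meets $A$ in at least two points. This answers the question of \cite{CCHK}. Since $S$ may be countably infinite, the two points may even be replaced by a rotated copy of any prescribed convergent sequence on the circle, together with its limit.

\begin{remark}
Suppose that $0$ does lie in the affine hull $V$ of a $k$-face. For rotated copies, with or without scaling, Theorem~\ref{t:main} gives the upper bound $\max(k,d)$: for such a face one takes both $A$ and $C$ to be a union of translates of $V$. The reverse inequality is trivial if $0\in S$. Otherwise it is a statement of Kakeya type, because a copy centered at $x$ contains a segment of a line through $x$. It follows from Keleti's line segment extension conjecture, which he proved in the plane \cite{Ke1}. A proof of the Kakeya maximal conjecture in all dimensions has recently been announced (see the references in \cite{BFK}), but nothing in this paper depends on it.
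\end{remark}

\section{Scaled Cantor sets: positive measure}

From now on $n=1$. We write $\widehat\mu(\xi)=\int e^{-i\xi s}\,d\mu(s)$, and the \emph{spectrum} of a function is the support of its Fourier transform. For $r\in\R$, put
$$\cA^\mu_rf(x)=\int f(x+rs)\,d\mu(s).$$
We prove maximal inequalities for Schwartz functions. By monotone convergence they extend to nonnegative lower semicontinuous functions, and in particular to indicators of open sets.

\begin{theorem}\label{t:pos}
Let $0<\lambda<1/2$ and $0<\gamma<1/2$. Let $\sigma$ be a compactly supported probability measure with $|\widehat\sigma(\xi)|\lesssim|\xi|^{-\gamma}$, and put $\mu=\mu_\lambda*\sigma$.
\begin{itemize}
\item[(i)] $M_\mu$ is bounded on $L^p(\R)$ for some $p<\infty$.
\item[(ii)] If $A$ contains a scaled copy of $\spt\mu$ centered at each point of a set of dimension greater than $1-2\gamma$, then $|A|>0$.
\end{itemize}
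\end{theorem}

This implies Corollary~\ref{c:cantor}(1). Indeed, separating the even and odd digits gives $\delta_c*\mu_\lambda=\mu_{\lambda^2}*\sigma$, where $\sigma$ is an affine image of $\mu_{\lambda^2}$. By the Erd\H{o}s--Kahane theorem (see \cite[Section 2]{Sh}), for all $\lambda$ outside a set of dimension zero there is $\gamma>0$ with $|\widehat{\mu_{\lambda^2}}(\xi)|\lesssim|\xi|^{-\gamma}$. The idea of splitting a Bernoulli convolution into two factors, one giving an estimate with an arbitrarily small loss and the other giving Fourier decay, is due to Shmerkin \cite{Sh}.

The estimate with a small loss is the following local smoothing inequality, which holds for every $\lambda$. Fix a Schwartz function $v$ with spectrum in $[-1,1]$ and $|v|\ge1$ on $[1,2]$.

\begin{lemma}\label{l:ls}
For all $\lambda\in(0,1/2)$ and $\eps\in(0,1)$ there is $p\in[2,\infty)$ such that
$$\iint_{\R^2}\bigl|v(r)\,\cA_r^{\mu_\lambda}f(x)\bigr|^p\,dx\,dr\lesssim_{\lambda,\eps}R^{-1+\eps}\|f\|_p^p$$
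for all $R\ge1$ and all Schwartz $f$ with spectrum in $\{R\le|\xi|\le4R\}$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Let $1-2\gamma<t\le1$, and let $\nu$ be a measure with $\|\nu\|_t<\infty$. Choose $\eps>0$ so that $\kappa=t-1+2\gamma-\eps>0$, and take $p$ from Lemma~\ref{l:ls}. We claim that, for $f$ and $R$ as in the lemma,
\begin{equation}\label{e:single}
\int\sup_{1\le r\le2}|\cA_r^\mu f(x)|^p\,d\nu(x)\lesssim R^{-\kappa}\|f\|_p^p.
\end{equation}

Compose $\cA_r^\sigma$ with a smooth frequency cutoff that equals $1$ on $\{R\le|\xi|\le4R\}$ and vanishes outside $\{R/2\le|\xi|\le8R\}$. This operator has norm $\lesssim(|r|R)^{-\gamma}$ on $L^2$ and norm $\lesssim1$ on $L^\infty$. Since $\cA^\mu_r=\cA_r^\sigma\cA_r^{\mu_\lambda}$, interpolation gives
$$\|\cA_r^\mu f\|_p^p\lesssim(|r|R)^{-2\gamma}\|\cA_r^{\mu_\lambda}f\|_p^p.$$
Put $F(x,r)=v(r)\sin(r)\,\cA^\mu_rf(x)$. As $|\sin r|^p|r|^{-2\gamma}\le1$, Lemma~\ref{l:ls} yields
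$$\|F\|_{L^p(\R^2)}^p\lesssim R^{-1+\eps-2\gamma}\|f\|_p^p.$$

The spectrum of $F$ lies in a square of side $O(R)$ centered at the origin. Thus $F$ equals its convolution with $R^2\psi(Rx)\psi(Rr)$ for a fixed Schwartz function $\psi$. By H\"older's inequality,
$$\sup_r|F(x,r)|^p\lesssim R^2\iint|F(x',r')|^p\,|\psi(R(x-x'))|\,dx'\,dr'.$$
We integrate in $x$, using $\int|\psi(R(x-x'))|\,d\nu(x)\lesssim R^{-t}$. Since $|v(r)\sin r|\gtrsim1$ on $[1,2]$, this proves \eqref{e:single}.

Now let $f$ be any Schwartz function. Take a Littlewood--Paley decomposition in which $f_j$ has spectrum in $\{2^j\le|\xi|\le2^{j+2}\}$, and put $f_{<j}=f-\sum_{l\ge j}f_l$.

(i) Let $t=1$ and let $\nu$ be Lebesgue measure. For $r\in[2^j,2^{j+1}]$ write $f=f_{<-j}+\sum_{b\ge0}f_{b-j}$. Since $\mu$ has compact support, $|\cA_r^\mu f_{<-j}|$ is at most a constant times the Hardy--Littlewood maximal function of $f$. For each $b\ge0$, \eqref{e:single} and scaling give
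$$\Bigl\|\sup_{j\in\Z}\ \sup_{2^j\le r\le2^{j+1}}|\cA_r^\mu f_{b-j}|\Bigr\|_p^p\lesssim2^{-\kappa b}\sum_j\|f_{b-j}\|_p^p\lesssim2^{-\kappa b}\|f\|_p^p,$$
where the last step uses $p\ge2$. Taking $p$th roots and summing over $b$ proves (i).

(ii) Suppose that $|A|=0$. We may assume that $A$ is $G_\delta$. For each $j\in\Z$, the set of $x$ such that $x+r\spt\mu\subset A$ for some $r\in[2^j,2^{j+1}]$ is analytic. One of these sets has dimension greater than $1-2\gamma$, and after rescaling we may assume that it is the one with $j=0$. It carries a probability measure $\nu$ with $\|\nu\|_t<\infty$ for some $t>1-2\gamma$. Summing \eqref{e:single} over dyadic $R$ and using $\|f_{<0}\|_\infty\lesssim\|f\|_p$, we get
$$\Bigl\|\sup_{1\le r\le2}|\cA_r^\mu f|\Bigr\|_{L^p(\nu)}\lesssim\|f\|_p.$$
Applied to the indicator of an open set $W\supset A$, this gives $1\lesssim|W|$. This is a contradiction, since $|W|$ can be arbitrarily small.
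\end{proof}

It remains to prove Lemma~\ref{l:ls}. We follow the scheme of \L aba \cite{La}: restrict to a narrow band of frequencies, and then decouple one generation of the Cantor set at a time. In place of her $\Lambda(p)$ hypothesis on the digits we use the flatness of high convolution powers, in the spirit of Chen's restriction theorem \cite{Ch}.

\begin{proof}[Proof of Lemma~\ref{l:ls}]
\emph{Choice of $p$.} Let $T=\lambda^{-m}$, where $m$ is a large integer, and let $\beta$ be the law of $\sum_{j=1}^m\pm\lambda^j$. Then $\widehat\beta(\xi)=\prod_{j=1}^m\cos(\lambda^j\xi)$. If $1\le|\xi|\le T$, then $\lambda\le\lambda^j|\xi|\le1$ for some $1\le j\le m$, so $|\widehat\beta(\xi)|\le\cos\lambda$. Let $k$ be the least integer with $(\cos\lambda)^k\le1/T$. By Esseen's concentration inequality, every interval $I$ of length $1/T$ satisfies
$$\beta^{*k}(I)\lesssim\frac1T\int_{-T}^T|\widehat\beta(\xi)|^k\,d\xi\le\frac4T,$$
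with an absolute implied constant. Let $Q$ be the supremum of $\beta^{*k}(I)$ over intervals of length $14k/T$. Then $Q\lesssim k/T\lesssim_\lambda(\log T)/T$. We fix $m$ so large that $Q\le T^{-1+\eps}$, and put $p=2k$.

\emph{A narrow band.} By a smooth partition of unity, $f$ is a sum of $O(T)$ functions of $L^p$ norm $\lesssim_T\|f\|_p$, each with spectrum in an interval
$$[\xi_0-R/T,\ \xi_0+R/T],\qquad R\le|\xi_0|\le4R.$$
Since $T$ is fixed, we may assume that $f$ itself has spectrum in such an interval.

\emph{One generation.} Let $s_l=\sum_{j>lm}\pm\lambda^j$, and put
$$u_l(x,r)=v(r)\,\E f(x+rs_l).$$
We have to estimate $u_0$. Note that $|s_l|\le T^{-l}$ and $s_l=T^{-l}b+s_{l+1}$, where $b$ has law $\beta$ and is independent of $s_{l+1}$. We claim that
\begin{equation}\label{e:step}
\|u_l\|_{L^p(\R^2)}^p\le Q\,\|u_{l+1}\|_{L^p(\R^2)}^p\qquad\text{if }T^{l+1}\le R.
\end{equation}

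Fix $x$, and for $b\in\spt\beta$ put $V_b(r)=u_{l+1}(x+rT^{-l}b,\,r)$. Then $u_l(x,r)=\E V_b(r)$. By Fourier inversion, $V_b$ is a superposition of the functions
$$v(r)\,e^{ir\xi(T^{-l}b+s)},\qquad|\xi-\xi_0|\le R/T,\quad|s|\le T^{-l-1}.$$
As $|b|\le1$ and $|\xi|\le5R$, the spectrum of $V_b$ lies within distance
$$RT^{-l-1}+5RT^{-l-1}+1\le7RT^{-l-1}$$
of the point $\xi_0T^{-l}b$.

Let $b_1,\dots,b_k$ be independent with law $\beta$, so that $u_l(x,\cdot)^k=\E(V_{b_1}\cdots V_{b_k})$. A given frequency $\omega$ can lie in the spectrum of $V_{b_1}\cdots V_{b_k}$ only if
$$|\omega-\xi_0T^{-l}(b_1+\dots+b_k)|\le7kRT^{-l-1}.$$
Since $|\xi_0|\ge R$, this confines $b_1+\dots+b_k$ to an interval of length $14k/T$. So it happens with probability at most $Q$. We apply Plancherel's theorem, the Cauchy--Schwarz inequality for each fixed $\omega$, and then the inequality of arithmetic and geometric means. This gives
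$$\int|u_l(x,r)|^{2k}\,dr\le Q\,\E\int|V_{b_1}\cdots V_{b_k}|^2\,dr\le Q\,\E\int|V_b|^{2k}\,dr.$$
Integrating in $x$ removes the shift $rT^{-l}b$, and \eqref{e:step} follows.

\emph{Iteration.} Choose $L\ge0$ with $T^L\le R<T^{L+1}$. By \eqref{e:step} and Minkowski's inequality,
$$\|u_0\|_p^p\le Q^L\|u_L\|_p^p\le(R/T)^{-1+\eps}\,\|v\|_p^p\,\|f\|_p^p.\qedhere$$
\end{proof}

\section{Scaled Cantor sets: measure zero}

In this section we show that Theorem~\ref{t:pos} fails without Fourier decay. Fix an integer $q\ge3$ and a number $c$ such that the sequence $(q^jc)_{j\ge0}$ is dense modulo $1$. Almost every $c$ has this property. Put $S=c+C_{1/q}$.

\begin{theorem}\label{t:null}
\begin{itemize}
\item[(i)] If $q\ge4$, there is a closed set of measure zero that contains a scaled copy of $S$ centered at every point of $\R$.
\item[(ii)] If $q=3$, there is a Borel set $A$ of measure zero with the following property. For every $x\in\R$ there is $r\in[1,2]$ such that $x+r(c+s)\in A$ for $\mu_{1/3}$-almost every $s$.
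\end{itemize}
\end{theorem}

Parts (2) and (3) of Corollary~\ref{c:cantor} follow. For (3), test the maximal operator on indicators of open sets of small measure that contain $A$.

We prove both statements together. Say that an open set $U$ \emph{$\eps$-serves} the pair $(x,r)$ if
\begin{itemize}
\item $x+rS\subset U$, in the case $q\ge4$;
\item $\mu_{1/3}\{s:x+r(c+s)\in U\}>1-\eps$, in the case $q=3$.
\end{itemize}
In both cases the pairs that are $\eps$-served by $U$ form an open set.

\begin{lemma}\label{l:serve}
Let $J\subset[1,2]$ be a nondegenerate interval and let $\eps>0$. There is an open set $U$ with $|U|<\eps$ such that, for every $x\in[0,1]$, $U$ $\eps$-serves $(x,r)$ for some $r\in J$.
\end{lemma}

\begin{proof}
If $q\ge4$, put $Z=C_{1/q}+C_{1/q}$. This compact set is null, because it is covered by $3^l$ intervals of length $O(q^{-l})$ for every $l$.

If $q=3$, then $\mu_{1/3}*\mu_{1/3}$ is singular. Indeed, it is the law of $2\sum_jd_j3^{-j}$, where the $d_j\in\{-1,0,1\}$ are independent and equal $0$ with probability $1/2$. For Lebesgue almost every point, the digit $0$ has frequency $1/3$ instead. In this case let $Z$ be a compact null set with $\mu_{1/3}*\mu_{1/3}(Z)>1-\eps$.

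Fix $r_0$ in the interior of $J$, and a bounded open interval $I$ that contains $[0,1]+[1,2]\cdot S$. Let $\delta>0$ be small. Choose $N_0\ge1$ so that $q^{-N_0}<\delta$ and $r_0(1+q^{-N_0})\in J$. Then choose $M$ so large that every real number is, modulo $1$, at distance less than $\delta$ from some $q^jc$ with $0\le j\le M-N_0$. Put
$$U=\{y\in I:\dist(q^My/r_0,\ Z+\Z)<2\delta\}.$$
The condition on $y$ has period $r_0q^{-M}\le2$. So $|U|$ is at most $|I|+4$ times the measure of the $2\delta$-neighborhood of $Z$, and this is less than $\eps$ if $\delta$ is small enough.

For $N_0\le N\le M$ and $r=r_0(1+q^{-N})\in J$ we have
\begin{equation}\label{e:split}
\frac{q^M}{r_0}\bigl(x+r(c+s)\bigr)=\Bigl[q^M\Bigl(\frac x{r_0}+c\Bigr)+q^{M-N}c\Bigr]+\bigl[q^Ms+q^{M-N}s\bigr].
\end{equation}
Given $x$, choose $N$ so that the first bracket is at distance less than $\delta$ from an integer. If $s=\sum_j\omega_jq^{-j}$ with $\omega_j=\pm1$, then the second bracket is congruent modulo $1$ to $s'+s''$, where
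$$s'=\sum_{j\ge1}\omega_{M+j}\,q^{-j},\qquad s''=\sum_{j\ge1}\omega_{M-N+j}\,q^{-j}.$$

If $q\ge4$, then $s'+s''\in Z$ for every $s\in C_{1/q}$, so $x+rS\subset U$.

If $q=3$, replace the signs in $s''$ after the $N$th one by new independent signs. This moves $s''$ by at most $q^{-N}<\delta$ and makes it independent of $s'$. Hence $\dist(s'+s'',Z)<\delta$ with probability greater than $1-\eps$, and \eqref{e:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:null}]
We use the code space of \cite{CCHK}. Let $\cK$ be the space of compact sets $K\subset[0,1]\times[1,2]$ whose projection onto the first coordinate is $[0,1]$. It is complete in the Hausdorff metric. Let $\cK_\eps$ consist of those $K\in\cK$ for which some open set of measure less than $\eps$ $\eps$-serves every pair in $K$. Then $\cK_\eps$ is open.

To see that it is dense, take $L\in\cK$. Let $I_i\times J_i$, $1\le i\le m$, be the closed squares of a fine grid in $[0,1]\times[1,2]$ that meet $L$. Apply Lemma~\ref{l:serve} to $J_i$ and $\eps/m$ to get a set $U_i$. By the compactness of $I_i$, there is a finite union $K_i\subset I_i\times J_i$ of closed horizontal segments that projects onto $I_i$ and consists of pairs $(\eps/m)$-served by $U_i$. The set $\bigcup_iU_i$ shows that $\bigcup_iK_i\in\cK_\eps$. The distance from $\bigcup_iK_i$ to $L$ is at most the diameter of a grid square.

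By Baire's theorem there is $K\in\bigcap_j\cK_{2^{-j}}$. Let $W_j$ be the corresponding open sets, so that $|W_j|<2^{-j}$. If $q\ge4$, the compact set $\bigcup_{(x,r)\in K}(x+rS)$ lies in every $W_j$, so it is null. If $q=3$, the null set $\limsup_jW_j$ contains almost every point of each copy coded by $K$, by the Borel--Cantelli lemma. In both cases the union of the integer translates of this null set is as required.
\end{proof}

\begin{remark}\label{r:open}
The set $C_{1/3}$ with its center of symmetry at $0$ escapes both of our methods. Its natural measure has no Fourier decay, so Theorem~\ref{t:pos} does not apply. The proof of Theorem~\ref{t:null}(i) breaks down in two places: the orbit of $c=0$ is not dense, and $C_{1/3}+C_{1/3}$ is an interval. We do not know whether a null set can contain a scaled copy of $C_{1/3}$ centered at every point. Theorem~\ref{t:null} does show that a negative answer cannot come from a maximal inequality that is valid for all translates of $\mu_{1/3}$.
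\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK} J. Bell, E. Fleissner-Kates and T. Keleti, Typical Kakeya-type sets and their typical code sets, arXiv:2610.37419.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Bo} J. Bourgain, Averages in the plane over convex curves and maximal operators, \emph{J. Analyse Math.} 47 (1986), 69--85.

\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, Small unions of affine subspaces and skeletons via Baire category, \emph{Adv. Math.} 328 (2018), 801--821; arXiv:1701.01405.

\bibitem{Ch} X. Chen, A Fourier restriction theorem based on convolution powers, \emph{Proc. Amer. Math. Soc.} 142 (2014).

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, Spread-out Furstenberg sets II: general configurations and fractal restricted projections, arXiv:2610.13682.

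\bibitem{Fa} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{HKM} K. H\'era, T. Keleti and A. M\'ath\'e, Hausdorff dimension of unions of affine subspaces and of Furstenberg-type sets, \emph{J. Fractal Geom.} 6 (2019); arXiv:1701.02299.

\bibitem{Ho} M. Hochman, Some problems on the boundary of fractal geometry and additive combinatorics, arXiv:1608.02711.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ke1} T. Keleti, Are lines much bigger than line segments?, \emph{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem{Ke2} T. Keleti, Small union with large set of centers, arXiv:1701.02762.

\bibitem{KNS} T. Keleti, D. T. Nagy and P. Shmerkin, Squares and their centers, arXiv:1408.1029.

\bibitem{La} I. \L aba, Maximal operators and decoupling for $\Lambda(p)$ Cantor measures, arXiv:1808.05657.

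\bibitem{LP} I. \L aba and M. Pramanik, Maximal operators and differentiation theorems for sparse sets, \emph{Duke Math. J.} 158 (2011), 347--411.

\bibitem{Mar} J. M. Marstrand, Packing circles in the plane, \emph{Proc. London Math. Soc.} 55 (1987), 37--58.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Sh} P. Shmerkin, On the exceptional set for absolute continuity of Bernoulli convolutions, \emph{Geom. Funct. Anal.} 24 (2014), 946--958.

\bibitem{SS} P. Shmerkin and V. Suomala, New bounds on Cantor maximal operators, arXiv:2106.14818.

\bibitem{St} E. M. Stein, Maximal functions. I. Spherical means, \emph{Proc. Nat. Acad. Sci. U.S.A.} 73 (1976), 2174--2175.

\bibitem{Th} R. Thornton, Cubes and their centers, arXiv:1502.02187.

\end{thebibliography}

\end{document}
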